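\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The critical community size of an epidemic in coupled communities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Markovian SIR epidemic with births and deaths in a population of mean size $n$, which is divided into finitely many communities coupled with strength $c\in(0,1]$. Let $\eps$ be the ratio of the mean infectious period to the mean lifetime. Under uniform mixing, classical approximations put the critical community size, below which the infection cannot maintain itself, at order $\eps^{-2}$. Here the critical size of the structured population is determined, up to logarithmic factors, as $\eps\to0$. If the reproduction numbers of the communities are not all equal, it is $1/[\eps^2+\eps\min(c,\eps/c)]$ for every $c$. If they are equal, the same formula holds for $c$ below $\sqrt\eps$, but the critical size returns to $\eps^{-2}$ across a logarithmic window around $\sqrt\eps$. In both cases intermediate coupling lowers the exponent from $2$ to $3/2$. It is also shown that no pattern of bounded contact rates among a fixed number of communities sustains the infection in a population of smaller order than $\eps^{-3/2}\log(1/\eps)$, and that two communities suffice to attain this order.
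\end{abstract}

\section{Introduction}\label{intro}

An infection that is brief and confers lifelong immunity can maintain itself only in a large population. \citet{Bart56,Bart57} explained this with a stochastic SIR (susceptible $\to$ infective $\to$ recovered) model in which susceptibles are replenished, and he called the required size the critical community size. The relevant small parameter is the ratio $\eps$ of the mean infectious period to the mean lifetime. For a uniformly mixing population, normal approximations indicate that the critical size is of order $\eps^{-2}$ \citep{Nasell99,AB00,BP19}. Formal asymptotic treatments of the time to extinction were given by \citet{vHG95} and \citet{KM08}.

\citet{BBT17} studied a uniformly mixing population with importation of infectives, letting $\eps\to0$ as the population size $n$ grows. They proved that if there is no infection initially, then the limit is a sequence of isolated outbreaks. They closed by asking what happens if the process starts near the endemic level, and by proposing that population structure be included. The present paper takes up these two questions together. We ask how large a population of several coupled communities must be in order to hold an endemic infection.

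The effect of such structure on persistence has been debated for a long time, and clarifying the role of weakly coupled large communities is among the challenges listed by \citet{Ball15}. Coupling lets one community reinfect another, but it also tends to synchronise their epidemic cycles \citep{LM96}. This suggests that intermediate coupling is best for the infection \citep{Keeling00}. On the other hand, \citet{HDF04} found that dividing a population symmetrically typically makes persistence worse, although local optima can occur when the dynamics are oscillatory; see also \citet{LB07}. Closest to our work are two papers of Rozhnova, Nunes and McKane. \citet{RNM11} computed eigenvalues of the linearised model for couplings of order $\sqrt\eps$. \citet{RNM14} observed in simulations that persistence is much enhanced at intermediate coupling between communities with unequal contact rates, and they attributed this to linear stability. All these studies rest on simulation or approximation. Rigorous results on endemic extinction times, such as those of \citet{Montagnon19} and \citet{Pardoux20}, keep the rates fixed as $n\to\infty$, so they describe populations far above the critical size. We know of no earlier theorem that gives the order of the critical size of a structured population.

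We determine this order, up to powers of $\log(1/\eps)$, for any fixed number of communities and any irreducible pattern of coupling (Theorem~\ref{main}). Below the critical size the infection disappears within a vanishing fraction of one lifetime. Above it the infection outlasts every power of $1/\eps$. The critical size is smallest when the coupling is near $\sqrt\eps$, where its exponent is $3/2$ rather than $2$. This reduction occurs even for identical communities, for which linear stability predicts no gain. The cause is then that noise drives the communities out of phase, a mechanism proposed for predator--prey patches by \citet{ASS07}. We also bound the time to extinction for arbitrary contact rates (Theorem~\ref{universal}), and deduce that no arrangement of a fixed number of communities improves on the exponent $3/2$ (Corollary~\ref{optimal}). All results concern the Markov chain itself, and no diffusion approximation is assumed.

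Section~\ref{modelmain} contains the model, a heuristic explanation of the critical size and the main results. Section~\ref{properties} describes the resulting phase diagram. The proofs are in Section~\ref{proofs}, apart from that of an inequality for branching processes, which is in the appendix. Section~\ref{disc} discusses importation of infectives and what remains open.

\section{The epidemic model and main results}\label{modelmain}

\subsection{The Markovian SIR epidemic with demography in coupled communities}\label{model}

There are $m$ communities, with mean sizes $n_1,\dots,n_m\ge1$ and $n=\sum_jn_j$. The unit of time is the mean infectious period, and the mean lifetime is $1/\eps$. Let $S_j(t)$ and $I_j(t)$ be the numbers of susceptibles and infectives in community $j$. Recovered individuals play no further part. The process $(S,I)$ is the Markov chain on $\mathbb Z_+^{2m}$ with intensities
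\begin{align*}
q_{(s,i),(s+e_j,i)}&=\eps n_j, & q_{(s,i),(s-e_j,i)}&=\eps s_j,\\
q_{(s,i),(s-e_j,i+e_j)}&=s_j\lambda_j(i), & q_{(s,i),(s,i-e_j)}&=i_j,
\end{align*}
where $e_j$ is the $j$th unit vector and $\lambda_j(i)=\sum_k\beta_{jk}i_k/n_k$, with contact rates $\beta_{jk}\ge0$. We call these transitions births, deaths, infections and removals, a removal being the recovery or death of an infective. The time to extinction is
\[
T=\inf\{t\ge0:I_j(t)=0\text{ for all }j\}.
\]

Except in Theorem~\ref{universal} and Corollary~\ref{optimal}(i), we take
\begin{equation}\label{coupled}
n_j=p_jn,\qquad \beta_{jk}=R_jM_{jk},\qquad M=(1-c)\,\mathrm{Id}+cP.
\end{equation}
Here $m\ge2$, the proportions $p_j>0$, the reproduction numbers $R_j>1$ and the irreducible stochastic matrix $P$ are fixed. We let $\eps\to0$, and allow $n$ and the coupling $c\in(0,1]$ to depend on $\eps$ in any way. The population is \emph{homogeneous} if all the $R_j$ are equal, and \emph{heterogeneous} otherwise. Uniform mixing is the homogeneous case with $c=1$ and $P_{jk}=p_k$.

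We say that the infection \emph{fades out} if $\eps T\to0$ in probability, and that it \emph{persists} if $\PP(T>\eps^{-r})\to1$ for every $r>0$.

\subsection{The scaled process}\label{scaled}

The endemic equilibrium of the deterministic model is $S_j^*=n_j(1-\iota_j)$, $I_j^*=\eps n_j\iota_j$, where
\begin{equation}\label{equil}
\iota_j=\frac{a_j}{1+a_j},\qquad a_j=R_j(M\iota)_j.
\end{equation}
The map $\iota\mapsto a/(1+a)$ sends the cube $[1-1/\min R_j,\,1-1/\max R_j]^m$ into itself, so there is a solution in this cube. It is the only positive solution \citep{GLS06}. Unless stated otherwise, the process starts from $S_j(0)=\lceil S_j^*\rceil$, $I_j(0)=\lceil I_j^*\rceil$.

Put
\[
\omega=\sqrt\eps,\qquad \kappa=c/\sqrt\eps,\qquad N=n\eps^{3/2},\qquad L=\log(1/\eps),
\]
and introduce variables $x,z\in\mathbb R^m$ by
\[
S_j=\sigma_jS_j^*,\qquad \sigma_j=1+\omega x_j,\qquad I_j=z_jI_j^*.
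\]
Let $Q$ be the matrix with zero row sums and off-diagonal entries $Q_{jk}=P_{jk}\iota_k/(M\iota)_j$. Put $\hat z=z+cQz$, so that each $\hat z_j$ is a convex combination of the $z_k$. By \emph{scaled time} we mean time measured in units of $1/\omega$. With $d_j=1/(p_j\iota_j)$ and $\rho_j=N/(\omega^2d_j)$, the transitions in community $j$ are, in scaled time,
\begin{equation}\label{jumps}
\begin{array}{l|ccc}
 &\text{rate}&\text{jump of }x_j&\text{jump of }z_j\\ \hline
\text{birth}&\rho_j(1+1/a_j)&\omega^2a_jd_j/N&0\\
\text{death}&\rho_j\sigma_j/a_j&-\omega^2a_jd_j/N&0\\
\text{infection}&\rho_j\sigma_j\hat z_j&-\omega^2a_jd_j/N&\omega d_j/N\\
\text{removal}&\rho_jz_j&0&-\omega d_j/N
\end{array}
\end{equation}
Hence the generator $\LL$ of the scaled process satisfies
\begin{align}
\LL z_j&=\omega^{-1}(\sigma_j\hat z_j-z_j)=x_j\hat z_j+\kappa(Qz)_j=x_jz_j+\kappa\sigma_j(Qz)_j,\label{driftz}\\
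\LL x_j&=a_j(1-\sigma_j\hat z_j)-\omega x_j=a_j(1-z_j)-\omega x_j-\omega a_j\LL z_j.\label{driftx}
\end{align}

\subsection{Main results and heuristics}\label{results}

If the terms in $\omega$ and $\kappa$ are dropped from \eqref{driftz} and \eqref{driftx}, each community becomes an undamped oscillator,
\begin{equation}\label{osc}
x_j'=a_j(1-z_j),\qquad z_j'=x_jz_j.
\end{equation}
The jumps add noise with variance of order $1/N$ per unit of scaled time. If oscillations are damped at rate $\delta$, their squared amplitude should settle at order $1/(N\delta)$. The infection should then survive when $N\delta$ is large and die out when it is small.

Demography provides damping at rate $\omega$, which gives the classical condition $n\eps^2\gg1$. Coupling damps only differences between the $z_j$. In a heterogeneous population the communities have different frequencies, so such differences are constantly produced. For small $\kappa$ they are comparable to the amplitude, and the damping rate is of order $\kappa$. For large $\kappa$ they are smaller by a factor $1/\kappa$, and the damping rate is of order $\kappa\cdot\kappa^{-2}=1/\kappa$.

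In a homogeneous population the communities can oscillate together, and coupling does not damp such oscillations. However, the frequency of \eqref{osc} depends on the amplitude. If $\kappa$ is small, the differences in amplitude caused by noise turn into much larger differences in phase before the coupling can remove them, and extra damping results. If $\kappa$ is large, this does not happen. We therefore define
\begin{equation}\label{nc}
n_c=\frac{\eps^{-3/2}}{\delta},\qquad
\delta=\begin{cases}\omega+\min(\kappa,1/\kappa)&\text{in the heterogeneous case,}\\
\omega+\kappa1_{\{\kappa\le1\}}&\text{in the homogeneous case.}\end{cases}
\end{equation}

\begin{theorem}\label{main}
There is an absolute constant $A$ such that the following holds for the model \eqref{coupled} as $\eps\to0$. In the homogeneous case, assume that $\kappa\notin(L^{-A},L^A)$.
\begin{enumerate}
\item[(i)] If $n\le n_cL^{-A}$, then the infection fades out.
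\item[(ii)] If $n/(n_cL)\to\infty$, then the infection persists.
\end{enumerate}
\end{theorem}

Part (ii) follows from a quantitative statement.

\begin{theorem}\label{persist}
Let $K=n/n_c$ in the heterogeneous case and $K=\max\{n\eps^2,\min(n\eps c,\kappa^{-1/2})\}$ in the homogeneous case. There is a constant $\eta>0$, depending only on $m,(p_j),(R_j)$ and $P$, such that if $K/L\to\infty$, then
\[
\PP\left(\tfrac12I_j^*\le I_j(t)\le\tfrac32I_j^*\text{ for all $j$ and all }t\le{\rm e}^{\eta K}\right)\to1.
\]
This holds uniformly over initial states with $|x_j|\le\eta$ and $|z_j-1|\le\eta$ for all $j$.
\end{theorem}

The next theorem limits what any population structure can achieve. It does not assume \eqref{coupled}, and its constant does not depend on the number or the sizes of the communities.

\begin{theorem}\label{universal}
Let $B\ge1$ and $\theta\in(0,1)$. Suppose that, for every $j$,
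\begin{equation}\label{bounded}
\sum_k\beta_{jk}\le B,\qquad S_j(0)\ge n_j/B,\qquad S_j(0)+I_j(0)\le Bn_j.
\end{equation}
For $t>0$ put $\eps_t=\eps+1/t$. There is a constant $C=C(B,\theta)$ such that, whenever $m\eps_t\le1$,
\[
\PP(T>t)\le\theta+\frac{C}{t\sqrt{m\eps_t}}\exp\left(C\sqrt m\,n\,\eps_t^{3/2}\right).
\]
\end{theorem}

Theorems~\ref{persist} and~\ref{universal} together give the exact order of the smallest population of $m$ communities that can sustain the infection.

\begin{cor}\label{optimal}
Fix $m\ge2$ and $B$, and let $\eps\to0$.
\begin{enumerate}
\item[(i)] If $n=o(\eps^{-3/2}L)$, then the infection fades out, for every choice of community sizes, contact rates and initial states satisfying \eqref{bounded}.
\item[(ii)] If $n/(\eps^{-3/2}L)\to\infty$, then the infection persists in every heterogeneous model \eqref{coupled} with $c$ of exact order $\sqrt\eps$. Moreover, $\log T$ is then of exact order $n\eps^{3/2}$ in probability, and no model satisfying \eqref{bounded} gives a larger order.
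\end{enumerate}
\end{cor}

\section{Properties of the critical size $n_c$}\label{properties}

Let $n=\eps^{-\nu}$ and $c=\eps^b$, with $b\ge0$. By Theorem~\ref{main}, the infection fades out if $\nu<\nu_c(b)$ and persists if $\nu>\nu_c(b)$, where $\nu_c(b)$ is as follows.
\[
\begin{array}{l|cccc}
 &0\le b<\frac12&b=\frac12&\frac12<b\le1&b\ge1\\[2pt] \hline
\text{heterogeneous}&2-b&3/2&1+b&2\\
\text{homogeneous}&2&\text{not determined}&1+b&2
\end{array}
\]
Thus $\nu_c$ is continuous for a heterogeneous population, whereas for a homogeneous population it jumps at $b=1/2$. In the range $1/2<b<1$ the threshold has a direct interpretation, since $n\eps c$ is the order of the number of transmissions between communities during one infectious period. The infection persists when many such transmissions occur, and fades out when they are rare.

Now fix $\nu\in(3/2,2)$, so that the population is too small to hold the infection if it mixes uniformly or if its communities are isolated. The infection persists when
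\[
2-\nu<b<\nu-1\quad\text{(heterogeneous)},\qquad \tfrac12<b<\nu-1\quad\text{(homogeneous)},
\]
and by Theorem~\ref{persist} it then survives for a time $\exp(\eps^{-r})$, for some $r>0$. It fades out when $b$ lies outside the closure of this interval. In particular, a sufficient \emph{increase} in mixing between communities turns an endemic infection into one that disappears within a lifetime.

To indicate the scales involved, take an infectious period of one week and a lifetime of 75 years. Then $\sqrt\eps\approx0.016$, $\eps^{-2}\approx1.5\times10^7$, $\eps^{-3/2}\approx2.4\times10^5$ and $L\approx8$. The theorems do not identify constant factors, so these figures are not numerical estimates of the critical size.

\section{Proofs}\label{proofs}

The letters $C$ and $\eta$ denote large and small positive constants, which may change from line to line. Outside Section~\ref{proofuniversal} they depend only on $m,(p_j),(R_j)$ and $P$, as do the constants in $O(\cdot)$, and $\eps$ is taken sufficiently small.

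Let $\pi$ be the probability vector with $\pi Q=0$. For $f,g\in\mathbb R^m$ write
\[
\ip fg=\sum_j\pi_jf_jg_j,\qquad |f|^2=\ip ff,\qquad \bar f=\ip f1,\qquad \tilde f=f-\bar f.
\]
Products and quotients of vectors are taken coordinatewise. The $a_j$, $d_j$, $\pi_j$ and the positive entries of $Q$ are bounded away from $0$ and $\infty$, uniformly in $c$. By irreducibility,
\begin{equation}\label{gap}
-\ip f{Qf}=\frac12\sum_{j\ne k}\pi_jQ_{jk}(f_k-f_j)^2\ge\eta|\tilde f|^2.
\end{equation}
Note that $\ip{\hat z}1=\bar z$ and $\omega\kappa\le1$. In the homogeneous case all $a_j$ equal $R_1-1$, and we treat $a$ as a scalar. In the heterogeneous case $|\tilde a|\ge\eta$, because \eqref{equil} gives $|R_j-R_k|\le C|\tilde a|$.

We use two identities repeatedly. With sums running over the transitions in \eqref{jumps},
\begin{align}
\LL(FG)&=F\LL G+G\LL F+\Gamma(F,G),\qquad \Gamma(F,G)=\sum\text{rate}\cdot\Delta F\,\Delta G,\label{product}\\
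\LL f(F)&=f'(F)\LL F+\sum\text{rate}\cdot\{f(F+\Delta F)-f(F)-f'(F)\Delta F\}.\label{convex}
\end{align}
If $f$ is convex or concave, all terms of the sum in \eqref{convex} have the same sign, so we obtain an inequality by keeping only some of them. Dynkin's formula is applied to the scaled process only up to its exit from a finite set.

\subsection{Proofs of Theorem~\ref{main} and Corollary~\ref{optimal}}

Both results follow from Theorems~\ref{persist} and~\ref{universal} and the next lemma.

\begin{lem}\label{extinct}
If the absolute constant $A\ge6$ is large enough, the hypotheses of Theorem~\ref{main}(i) hold and $N\ge1$, then $\PP(T\le2n\eps L^3)\to1$.
\end{lem}
\begin{proof}
See Section~\ref{proofextinct}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{optimal}]
For (i), apply Theorem~\ref{universal} with $t=r/\eps$, where $r>0$ is fixed. The bound is $\theta+\exp(-L/2+o(L))$, and $\theta$ and $r$ are arbitrary. In (ii), $\delta$ is of exact order one, so Theorem~\ref{persist} gives $\PP(\log T\ge\eta N)\to1$. For the upper bound take $t={\rm e}^{rN}$ with $r\ge1$. Then $\eps\le\eps_t\le2\eps$ eventually, and the bound of Theorem~\ref{universal} tends to $\theta$ if $r$ is large enough in terms of $B$, $m$ and $\theta$. The model \eqref{coupled} is covered, since it satisfies \eqref{bounded} with $B=\max(3,R_1,\dots,R_m)$.
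\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For (i) we may pass to subsequences along which either $N<1$ or $N\ge1$. In the first case use Corollary~\ref{optimal}(i). In the second use Lemma~\ref{extinct} and the bound $n\eps^2\le n/n_c\le L^{-A}$. In (ii), $K\ge\min\{n/(2n_c),L^{A/2}\}$, so $K/L\to\infty$ and Theorem~\ref{persist} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{persist}}\label{proofpersist}

We work in scaled time. The hypothesis implies that $K\le2N$ and, since $n\le K\eps^{-2}$, that $\log n=o(K)$. Write $w=z-1$ and $u=(x,w)$, with $|u|^2=|x|^2+|w|^2$ and $|\tilde u|^2=|\tilde x|^2+|\tilde w|^2$. Let $\BB$ denote differentiation along the drift \eqref{driftz}--\eqref{driftx}. For bounded $u$, Taylor's theorem and \eqref{jumps} give
\begin{equation}\label{taylor}
|\LL F-\BB F|\le CN^{-1}\sup\|\nabla^2F\|,
\end{equation}
where the supremum is over a ball of radius $C\omega/N$ around $u$.

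Let $\phi(y)=y-1-\log y$. We start from the Lyapunov function used by \citet{GLS06} for the deterministic model, which in our variables is
\[
H=\sum_j\pi_j\left[\frac{\phi(\sigma_j)}{a_j\omega^2}+\phi(z_j)\right].
\]
It is convex. Near $u=0$ it is comparable to $|u|^2$ and has bounded derivatives, uniformly in $\omega$. Fix a small constant $h>0$ such that all coordinates of $u$ lie in $[-1/2,1/2]$ on $\mathcal U=\{H\le4h\}$. Two further smallness conditions on $h$ appear below. From \eqref{driftz}, \eqref{driftx} and $\ip{\hat z}1=\bar z$,
\[
\BB H=\frac1\omega\sum_j\pi_j\left(2-\frac1{\sigma_j}-\frac{\sigma_j\hat z_j}{z_j}\right)-\omega\sum_j\frac{\pi_jx_j^2}{a_j\sigma_j}.
\]
Because $\pi$ is invariant for the stochastic matrix $\mathrm{Id}+cQ$, the first term equals
\[
-\frac1\omega\sum_{j,k}\pi_j(\mathrm{Id}+cQ)_{jk}\left[\phi(1/\sigma_j)+\phi(\sigma_jz_k/z_j)\right].
\]
On $\mathcal U$ the expression in square brackets is at least $\eta(z_k-z_j)^2$. Hence, by \eqref{gap},
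\begin{equation}\label{dissip}
\BB H\le-\eta\left(\omega|x|^2+\kappa|\tilde w|^2\right)\quad\text{on }\mathcal U.
\end{equation}
The right-hand side is too small in some directions, so $H$ has to be corrected. The following lemma says what is needed. Let $\mathcal S=\{h/2\le H\le3h\}$.

\begin{lem}\label{barrier}
Suppose that a function $V$ satisfies $|V-H|\le h/2$ and $\|\nabla V\|\le C$ on $\mathcal U$, and $\LL V\le-\eta K/N$ on $\mathcal S$. Then the conclusion of Theorem~\ref{persist} holds.
\end{lem}

\begin{proof}
Let $\lambda=\eta'K$, with $\eta'$ a small constant. The jumps of $\lambda V$ are $O(\omega)$, so on $\mathcal S$
\[
\LL{\rm e}^{\lambda V}\le{\rm e}^{\lambda V}\left(\lambda\LL V+C\lambda^2/N\right)\le0.
\]
On $\{H<h/2\}$ we have $V\le h$ and the total jump rate is at most $Cn$, so $\LL{\rm e}^{\lambda V}\le Cn{\rm e}^{\lambda h}$. When $H$ first exceeds $3h$, the process is in $\mathcal U$ and $V\ge2h$. If $H\le h/2$ initially, Dynkin's formula shows that this happens by time $t$ with probability at most $C(1+nt){\rm e}^{-\lambda h}$. Take $t={\rm e}^{\lambda h/2}$, and note that a unit of scaled time is longer than a unit of the original time.
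\end{proof}

We construct $V$ in three cases, which exhaust all possibilities. The constant $\theta\in(0,1/2)$ is fixed in Case~3. In Cases~1 and~2 we add small cross terms to $H$, as in the theory of hypocoercivity \citep{Villani09}.

\medskip\noindent\emph{Case 1: $N\omega\ge\theta K$.}
On $\mathcal U$ we have $|\BB w|\le C(|x|+\kappa|\tilde w|)$, so \eqref{driftx} gives
\[
\BB\ip xw\le-\eta|w|^2+C|x|^2+C\kappa^2|\tilde w|^2.
\]
Let $V=H+\theta_1\omega\ip xw$, with $\theta_1$ a small constant. Since $\omega\kappa^2\le\kappa$, \eqref{dissip} and \eqref{taylor} give $\LL V\le-\eta\omega|u|^2+C/N$. As $K\to\infty$, Lemma~\ref{barrier} applies.

\medskip\noindent\emph{Case 2: $N\omega<\theta K$ and the population is heterogeneous.}
Now $\delta_1=\min(\kappa,1/\kappa)\ge K/(2N)$. Put
\begin{gather*}
y_0=(1+\kappa)|\tilde w|,\quad y_1=|\tilde x|,\quad y_2=|\bar w|,\quad y_3=|\bar x|,\\
G_1=-\ip{\tilde x}{\tilde w},\qquad G_2=\bar w\ip{\tilde a}{\tilde x}/|\tilde a|^2,\qquad G_3=-\bar x\bar w.
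\end{gather*}
By \eqref{driftz} and \eqref{driftx},
\[
\BB x=-a\bar w+O(y_0+\omega|u|),\qquad \BB\tilde w=\tilde x+O(y_0+|u|^2),\qquad \BB\bar w=\bar x+O(|u|^2).
\]
It follows that
\[
\BB G_i\le-y_i^2+C|u|(y_0+\dots+y_{i-1})+C(\omega+|u|)|u|^2\qquad(i=1,2,3).
\]
Let $G=C_1G_1+C_2G_2+G_3$. In $\BB G$, bound each of the three resulting middle terms by $|u|^2/8$ plus a multiple of $y_0^2+\dots+y_{i-1}^2$. Choose $C_2$ large and then $C_1$ large. Since $|u|^2\le\sum_iy_i^2$, we get $\BB G\le-|u|^2/2+Cy_0^2$ on $\mathcal U$, provided $h$ is small. Let $V=H+\theta_1\delta_1G$, with $\theta_1$ small. Since $\delta_1y_0^2\le4\kappa|\tilde w|^2$, we have $\LL V\le-\eta\delta_1|u|^2+C/N$, and Lemma~\ref{barrier} applies.

\medskip\noindent\emph{Case 3: $N\omega<\theta K$ and the population is homogeneous.}
Now $K=\min(N\kappa,\kappa^{-1/2})$, so $\kappa\to0$. On $\mathcal U$ we have $\BB\tilde w=\bar z\tilde x+O(|\tilde w|)$ and $\BB\tilde x=O(|\tilde u|)$. Thus $\BB G_1\le-|\tilde x|^2/4+C|\tilde w|^2$, and for small $\theta_1$
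\begin{equation}\label{transverse}
\LL(H+\theta_1\kappa G_1)\le-\eta\kappa|\tilde u|^2+C/N.
\end{equation}
This is of no use when the communities are synchronised, that is, when $\tilde u=0$. The next lemma expresses the fact that noise prevents them from remaining so. Put $\Theta=N\kappa/K\ge1$.

\begin{lem}\label{shear}
If $\theta$ is small enough, then in Case 3 there is a function $F$ with $|F|+\|\nabla F\|\le CN/K$ on $\mathcal U$ and $\LL F\ge\eta-C\Theta|\tilde u|^2$ on $\mathcal S$.
\end{lem}

Given the lemma, let $V=H+\theta_1\kappa G_1-\theta_2(K/N)F$, with $\theta_2$ a small constant. Since $(K/N)\Theta=\kappa$, \eqref{transverse} gives $\LL V\le-\eta K/N+C/N$ on $\mathcal S$. Lemma~\ref{barrier} then completes the proof of Theorem~\ref{persist}.

\begin{proof}[Proof of Lemma~\ref{shear}]
Let $\XX$ denote differentiation along the uncoupled system \eqref{osc}. By \eqref{driftz}, \eqref{driftx} and \eqref{taylor}, on $\mathcal U$,
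\begin{equation}\label{taylor2}
|\LL F-\XX F|\le C(\kappa|\tilde u|+\omega)\|\nabla F\|+CN^{-1}\sup\|\nabla^2F\|.
\end{equation}
The system \eqref{osc} conserves $H_j=x_j^2/(2a)+\phi(z_j)$, and $y=\log z_j$ solves $y''=a(1-{\rm e}^y)$. This is an analytic oscillator with a nondegenerate centre, so its angular frequency $\Omega(H_j)$ is analytic near $H_j=0$. A solution of $y''+y+c_2y^2+c_3y^3+\dots=0$ with small amplitude $r$ has frequency $1+(3c_3/8-5c_2^2/12)r^2+o(r^2)$ \citep[\S28]{LL76}. Hence $\Omega'(0)=-\sqrt a/12$. We take $h$ so small that $\Omega'(H_j)\le-\eta$ on $\mathcal U$.

Let $\vartheta_j$ be the angle variable of community $j$, so that $\XX\vartheta_j=\Omega(H_j)$. Let $\zeta_j$ be ${\rm e}^{{\rm i}\vartheta_j}$ times a smooth function of $H_j$ that vanishes near $0$ and equals $1$ on $[h/4,\infty)$. Define smooth real functions $D$, $\chi$ and $\varphi$ by
\[
D=\Omega(H_1)-\Omega(H_2),\qquad \chi+{\rm i}\varphi=\zeta_1\zeta_2^*,
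\]
where the star denotes complex conjugation. Then $\XX D=0$ and $\XX\varphi=D\chi$. On $\mathcal S$ we have
\begin{equation}\label{sync}
|\varphi|+|\chi-1|\le C|\tilde u|,\qquad x_1^2+w_1^2\ge\eta-C|\tilde u|.
\end{equation}
Indeed, $H=\sum_j\pi_jH_j+O(\omega)$, so every $H_j$ exceeds $h/4$ when $|\tilde u|$ is smaller than a suitable constant. For larger $|\tilde u|$ the bounds are trivial.

Put $D_0=1/(K\sqrt\Theta)$. From $\kappa K^2\le1$, $N\omega\le\theta K$ and $K\to\infty$ we obtain
\begin{equation}\label{scales}
\begin{gathered}
\frac1N\le D_0\le\theta,\qquad \frac{\omega+N^{-1}}{D_0^2}\le2\theta,\qquad N\omega D_0\le\theta,\\
\frac{\kappa}{D_0^2}\le\Theta,\qquad \max\left(\frac\kappa{D_0},\frac1{ND_0^3},N\kappa D_0\right)\le\sqrt\Theta.
\end{gathered}
\end{equation}
With $v=D/D_0$ and $f(v)=\sqrt{1+v^2}$, define
\[
F_1=\frac{\varphi}{D_0}\,\frac v{1+v^2},\qquad F_2=ND_0^2f(v),\qquad F_3=x_1w_1f''(v).
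\]
Write $\mathcal E=\theta+\sqrt\Theta|\tilde u|+\Theta|\tilde u|^2$. The constants in the following three estimates, which hold on $\mathcal S$, do not depend on $\theta$.

We have $\|\nabla F_1\|\le C(D_0^{-1}+|\tilde u|D_0^{-2})$. Within distance $C\omega/N\le D_0$ of $u$, we also have $\|\nabla^2F_1\|\le C(D_0^{-2}+|\tilde u|D_0^{-3})$. The corresponding bounds for $F_3$ are $CD_0^{-1}$ and $CD_0^{-2}$. Hence \eqref{taylor2}--\eqref{scales} give
\begin{align}
\LL F_1&=\frac{v^2}{1+v^2}+O(\mathcal E),\label{F1}\\
\LL F_3&=(z_1x_1^2-aw_1^2)f''(v)+O(\mathcal E).\label{F3}
\end{align}
For $F_2$ use \eqref{convex}, keeping only removals in community $1$. Since $\LL D=O(\kappa|\tilde u|+\omega+1/N)$, the first-order term $ND_0f'(v)\LL D$ is $O(\mathcal E)$. A removal in community $1$ changes $D$ by
\[
-\frac{\omega d_1}N\left[\Omega'(H_1)\frac{w_1}{z_1}+O(\omega)\right].
\]
It therefore changes $v$ by $O(\omega)$, and it occurs at rate $Nz_1/(\omega^2d_1)$. Consequently
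\begin{equation}\label{F2}
\LL F_2\ge\eta w_1^2f''(v)-C\mathcal E.
\end{equation}

Let $F=F_1+C_1F_2+F_3$, with $C_1$ a large constant. As $f''(v)=(1+v^2)^{-3/2}$, \eqref{sync} and \eqref{F1}--\eqref{F2} yield
\[
\LL F\ge\frac{v^2}{1+v^2}+\frac12(x_1^2+w_1^2)f''(v)-C\mathcal E\ge\eta_0-C\mathcal E
\]
for a constant $\eta_0>0$. Fix $\theta$ with $C\theta\le\eta_0/4$, and use $C\sqrt\Theta|\tilde u|\le\eta_0/4+C'\Theta|\tilde u|^2$. This gives the required bound on $\LL F$. Finally, $|F|+\|\nabla F\|\le C(D_0^{-2}+ND_0)$ on $\mathcal U$, and
\[
\frac KN\left(D_0^{-2}+ND_0\right)=\kappa K^2+\Theta^{-1/2}\le2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{universal}}\label{proofuniversal}

In this subsection time is not scaled, and constants depend only on $B$ and $\theta$. The idea is that the numbers of susceptibles must be almost constant during most short intervals. In such an interval the infectives resemble a branching process, and a branching process cannot stay small without a comparable chance of dying out. The last statement is made precise by the following lemma, which is proved in Appendix~\ref{app}.

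\begin{lem}\label{branching}
Let $I^+$ be a branching process with finitely many types, in which every individual dies at rate $1$ and gives birth, one child at a time, at constant rates that depend on the types of parent and child. For every deterministic initial state and every $\tau>0$,
\[
\PP\left(I^+(\tau)=0\right)\ge\left(\EE\exp\left[-\frac1{\tau^2}\int_0^\tau\sum_jI^+_j(r)\,{\rm d}r\right]\right)^3.
\]
\end{lem}

Define the \emph{load} of a time interval to be the number of infections in it plus the integral of $\sum_jI_j$ over it. Define its \emph{variation} to be the sum over $j$ of the total variation of $\log(1+S_j)$ on it. Put $\Delta=\sqrt{m\eps_t}\le1$ and $\Lambda=n\eps_t\Delta$, and note that $\Delta t\ge\Delta^2t\ge1$.

The expected number of individuals of community $k$ that are infective at some time in $[0,t]$ is at most $Bn_k+\eps n_kt\le Bn_k\eps_tt$. This also bounds the expected number of removals, which is $\EE\int_0^tI_k\,{\rm d}r$. Hence the expected load of $[0,t]$ is at most $2Bn\eps_tt$, and $\EE\int_0^t\lambda_j(I)\,{\rm d}r\le B^2\eps_tt$.

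Downward variation of $\log(1+S_j)$ accrues at mean rate at most $\lambda_j(I)+\eps$, because $s\log(1+1/s)\le1$. The upward variation exceeds the downward variation by $\log[(1+S_j(t))/(1+S_j(0))]$, whose mean is at most $\eps n_jt/(1+S_j(0))\le B\eps t$. So the expected variation of $[0,t]$ is at most $5B^2\Delta^2t$.

Divide $[0,t]$ into $k_*=\lceil24B^2\Delta t/\theta\rceil$ intervals of equal length $\tau$, so that $\tau\ge1/(C\Delta)$. Call such an interval \emph{good} if its variation is at most $\Delta/2$ and its load is at most $n\eps_t/\Delta$. Call it \emph{promising} if, given the past up to its left endpoint, it is good with probability at least $1/2$. The expected number of intervals that are not good is at most $12B^2\Delta t$. The expected number that are not promising is at most twice as large, and so is at most $\theta k_*$.

We claim that, given the past up to the start of a promising interval, the probability that there is no infective at its end is at least
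\begin{equation}\label{claim}
p={\rm e}^{-C(1+\Lambda)}.
\end{equation}
Extinction occurs only once. So the claim implies that the expected number of promising intervals that begin before $T$ is at most $1/p$. Hence $k_*\PP(T>t)\le\theta k_*+1/p$, which proves the theorem.

To prove \eqref{claim}, shift time so that the interval is $[0,\tau]$, and let $(s,i)$ be the state at time $0$. Consider the period during which the accumulated variation is at most $\Delta/2<\log2$. If $s_j=0$, then $S_j$ makes no jump in this period. If $s_j\ge1$, then throughout the period $S_j\ge\max(1,s_j/4)$ and $1+S_j\le4s_j$. Each jump then contributes at least $1/(4s_j)$ to the variation. In both cases $S_j$ makes at most $2\Delta s_j$ jumps.

Put $s_j^+=(1+2\Delta)s_j$. Let $I^+$ be the branching process with $I^+(0)=i$ in which individuals of type $j$ are born at total rate $s_j^+\lambda_j(I^+)$ and each individual dies at rate $1$. Stop the epidemic at time $\tau$, or earlier if one of the two bounds defining a good interval is exceeded. Let $\PP^+$ be the law of the stopped process when the infection rates $S_j\lambda_j(I)$ are replaced by $s_j^+\lambda_j(I)$. Under $\PP^+$ the infectives evolve as $I^+$ until the stopping time. Before that time, $1\le s_j^+/S_j\le1+16\Delta$ whenever $s_j\ge1$. By the likelihood ratio formula for jump processes, the relative entropy of the law of the stopped epidemic with respect to $\PP^+$ is
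\[
\mathcal H=\EE\int\sum_{j:s_j\ge1}S_j\lambda_j(I)\,\phi(s_j^+/S_j)\,{\rm d}r\le C\Delta^2\left(\frac{n\eps_t}\Delta+1\right)\le C(1+\Lambda).
\]
Here the integral runs up to the stopping time, and we used that $\EE\int\sum_jS_j\lambda_j(I)\,{\rm d}r$ is the expected number of infections. Every event $G$ of the stopped process satisfies $\PP(G)\log(1/\PP^+(G))\le\mathcal H+\log2$. Hence the interval is good with $\PP^+$-probability at least ${\rm e}^{-C(1+\Lambda)}$. On that event $\tau^{-2}\int_0^\tau\sum_jI_j\,{\rm d}r\le C\Lambda$. Lemma~\ref{branching} now gives
\[
\PP\left(I^+(\tau)=0\right)\ge{\rm e}^{-C(1+\Lambda)}.
\]

Finally, take the Poisson processes of births of susceptibles to be independent of $I^+$. As long as $S_j\le s_j^+$ for all $j$, the epidemic can be obtained by thinning $I^+$: a child of type $j$ of a retained individual is retained with probability $S_j/s_j^+$. Consider the event that, for every $j$, at most $2\Delta s_j$ susceptibles are born in community $j$ during $[0,\tau]$. It has probability at least $1/2$, since it occurs whenever the interval is good. It is independent of $I^+$, and on it $I\le I^+$ throughout $[0,\tau]$. This proves \eqref{claim}.\hfill$\Box$

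\subsection{Proof of Lemma~\ref{extinct}}\label{proofextinct}

We return to scaled time, in which extinction occurs at $\hat T=\omega T$. The hypotheses give
\begin{equation}\label{hyp}
N\ge1,\qquad N\omega\le N\delta\le L^{-A}.
\end{equation}
Put $t_1=NL^3$. We must show that $\PP(\hat T\le2t_1)\to1$, and we may treat $\kappa\le1$ and $\kappa>1$ separately. Note that a nonzero $z_j$ is at least $\eta\omega/N\ge\eta\eps$.

Let
\[
W=\sum_j\pi_j\left(\frac{x_j^2}{2a_j}+z_j\right),\qquad \RR=\{W\le\eta_0/\eps\},
\]
where the constant $\eta_0$ is so small that $|\omega x_j|\le1/2$ on $\RR$. By \eqref{jumps}--\eqref{driftx}, on $\RR$,
\begin{equation}\label{LW}
\LL W=\bar x-\omega\ip{x^2}{\hat z+1/a}+O\left(\omega^2(1+\bar z)\right).
\end{equation}
In particular, by concavity,
\begin{equation}\label{sqrtW}
\LL\sqrt{1+W}\le C\quad\text{on }\RR.
\end{equation}

Our first step bounds the time during which infection is present by the time spent near the epidemic threshold.

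\begin{lem}\label{virial}
Let $(X,y)$ be either $(x_j,z_j)$ or $(\bar x,\bar z)$. Suppose that on a set $\RR'\subset\RR$ we have $\LL X\le C-\eta y$ and $\LL y=ry+\nu$, where the functions $r$ and $\nu$ satisfy
\[
\nu\ge0,\qquad |r|\le C(1+|X|),\qquad r\,{\rm sgn}X\ge\eta|X|-C.
\]
Then there are a constant $b_0\ge1$ and a function $\Phi$, bounded by $CL^2$ within one jump of $\RR$, such that
\[
\LL\Phi\ge1_{\{y>0\}}-CL^2\left[1_{\CC}+N\nu+\omega(1+\bar z)\right]\quad\text{on }\RR',
\]
where $\CC=\{|X|\le b_0,\ y\le b_0\}$.
\end{lem}

\begin{proof}
Let $v=Ny$, $\ell=\log(1+v)$ and $q=v/(1+v)$. The jumps of $v$ have sizes between $\eta\omega$ and $C\omega$. Downward jumps occur at a rate between $\eta v/\omega^2$ and $Cv/\omega^2$. Since $\LL v=rv+N\nu$ and $\omega|r|\le C$, upward jumps occur at rate at most $C(v+N\nu)/\omega^2$. Hence
\[
\LL\ell=rq+O(q+N\nu).
\]
Also, $0\le\ell\le2L$ within one jump of $\RR$.

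Let $b_1$ be a large constant. Choose a smooth, odd, nondecreasing $g$ with $|g|\le1$, $g(b_1)\ge1/2$, $g'>0$ on $[-b_1,b_1]$ and $g'=0$ outside $[-2b_1,2b_1]$. Then
\[
g(X)\LL\ell\ge\eta(1+|X|)q-C1_{\{|X|\le b_1\}}-CN\nu.
\]
By \eqref{jumps}, $\LL g(X)=g'(X)\LL X+O(\omega^2(1+\bar z))$ and $\Gamma(g(X),\ell)=O(\omega\bar z)$. Choose $b_0\ge2b_1$ so that $\LL X\le-1$ when $y>b_0$. The quantity $(\ell-3L)g'(X)\LL X$ is at least $\eta L1_{\{|X|\le b_1\}}$ when $y>b_0$, and is at least $-CL1_\CC$ otherwise. So by \eqref{product}, $\Phi_1=g(X)(\ell-3L)$ satisfies
\begin{equation}\label{Phi1}
\LL\Phi_1\ge\eta(1+|X|)q-CL\left[1_\CC+N\nu+\omega(1+\bar z)\right].
\end{equation}

This suffices when $v>1$, for then $q\ge1/2$. For small $v$ we use the concave function
\[
\psi(v)=\int_0^v\max\left\{\log\frac2{s+\omega},0\right\}{\rm d}s.
\]
It satisfies $0\le\psi\le2$ and $0\le\psi'\le L1_{\{v\le2\}}$, and $\psi''(v)=-1/(v+\omega)$ for $v\le1$. Keep only the downward jumps in \eqref{convex}. If $0<v\le1$, they contribute at most $-\eta v/(v+\omega)\le-\eta$, because $v\ge\eta\omega$. Thus
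\begin{equation}\label{psi}
\LL\psi(v)\le-\eta1_{\{0<v\le1\}}+CL\left[(1+|X|)q+N\nu\right].
\end{equation}
By \eqref{Phi1} and \eqref{psi}, we may take $\Phi=C_1L\Phi_1-C_2\psi(v)$, choosing $C_2$ large and then $C_1$ large.
\end{proof}

\medskip\noindent\emph{Weak coupling: $\kappa\le1$.}
Here $\delta=\omega+\kappa$. We show that each community is free of infection for almost all of $[0,t_1]$. Let $\varrho$ be the exit time from $\RR$, and write
\[
[F]=\frac1{t_1}\EE\int_0^{t_1\wedge\varrho}F\,{\rm d}t
\]
for a function $F$ of the state. By Dynkin's formula, $|[\LL F]|\le2\sup|F|/t_1$, the supremum being over states within one jump of $\RR$. By \eqref{sqrtW}, $\EE\sqrt{1+W(t_1\wedge\varrho)}\le Ct_1$. This gives $\PP(\varrho\le t_1)\le C\omega t_1\to0$. Combined with $\LL\bar x\le C-\eta\bar z$, it also gives $[\bar z]\le C$. Therefore the function $\mathcal E_1=N\delta(1+\bar z)$ satisfies $[\mathcal E_1]\le CL^{-A}$.

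Fix $j$. Since $c\le\omega$, we have $\hat z_j\ge z_j/2$. So by \eqref{driftz} and \eqref{driftx}, Lemma~\ref{virial} applies on $\RR$ to $(x_j,z_j)$, with $r=x_j+\kappa\sigma_jQ_{jj}$ and $\nu\le C\kappa\bar z$. It gives
\begin{equation}\label{occ}
[1_{\{z_j>0\}}]\le CL^2\left([1_\CC]+L^{-3}\right).
\end{equation}
We bound $[1_\CC]$ in two parts. We drop the index $j$ from $x_j,z_j,a_j,d_j$, while $\bar z$ keeps its meaning.

First consider $\CC\cap\{z=0\}$. Let $b=L^3$ and $v=Nz$. Keeping only removals in \eqref{convex} gives, for a constant $\eta_1\in(0,1)$,
\[
\LL{\rm e}^{-bv}\ge b{\rm e}^{-bv}(\eta_1bv-rv-N\nu).
\]
This is at least $-bN\nu$ when $x\le\eta_1b/2$. Choose a smooth $g_1$ with values in $[0,1]$ and support in $[-2b_0,\eta_1b/2]$, such that $g_1'\ge\eta$ on $[-b_0,b_0]$, $g_1'\ge-C/b$ everywhere and $|g_1'|+|g_1''|\le C$. By \eqref{product} and \eqref{driftx}, and since $z{\rm e}^{-bv}\le1/b$,
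\[
\LL\left(g_1(x){\rm e}^{-bv}\right)\ge ag_1'(x)(1-z){\rm e}^{-bv}-Cb\mathcal E_1\ge\eta1_{\CC\cap\{z=0\}}-C/b-Cb\mathcal E_1.
\]
As $A\ge6$, it follows that $[1_{\CC\cap\{z=0\}}]\le CL^{-3}$.

Next consider $\CC\cap\{z>0\}$. The function
\[
Z=z\exp\left(-\frac{x^2}{2a}-z+\frac{xd}{aN}\right)
\]
satisfies the exact identity
\begin{equation}\label{eigen}
a(1-z)\,\partial_xZ+xz\,\partial_zZ+\frac dN\,z\,\partial_z^2Z=-\frac dNZ.
\end{equation}
On $\{z\ge0\}$, $Z$ and its derivatives remain bounded after multiplication by any fixed polynomial in $x$ and $z$, uniformly in $N\ge1$. A Taylor expansion with third-order remainder, using \eqref{jumps}--\eqref{driftx}, therefore shows that $\LL Z$ differs from the left-hand side of \eqref{eigen} by $O((\omega+\kappa)(1+\bar z))$. That is,
\[
N\LL Z=-d\,Z+O(\mathcal E_1).
\]
Let $\psi_1(0)=0$ and $\psi_1'(s)=\log(C_0/(s+\eps))$, where the constant $C_0$ is such that $\psi_1'\ge1$ on the range of $Z$. On that range $\psi_1$ is concave and bounded by $C$, and $\psi_1'\le CL$. Apply \eqref{convex} to $\psi_1(Z)$. On $\CC\cap\{z\ge1/2\}$ we have $Z\ge\eta$. On $\CC\cap\{0<z<1/2\}$ we have $Z\le Cz$, and a removal lowers $Z$ by at least $\eta\omega/N$. On the latter set, removals therefore contribute at most
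\[
-\eta\,\frac{Nz}{\omega^2}\cdot\frac{\omega^2}{N^2(z+\eps)}\le-\frac\eta N
\]
to the sum in \eqref{convex}. Altogether,
\[
N\LL\psi_1(Z)\le-\eta1_{\CC\cap\{z>0\}}+CL\mathcal E_1,
\]
whence $[1_{\CC\cap\{z>0\}}]\le CN/t_1+CL^{1-A}\le CL^{-3}$.

Now \eqref{occ} gives $[1_{\{z_j>0\}}]\le C/L$ for every $j$. Before extinction some $z_j$ is positive, so
\[
\PP(\hat T>t_1)\le\PP(\varrho\le t_1)+\sum_j[1_{\{z_j>0\}}]\to0.
\]

\medskip\noindent\emph{Strong coupling: $\kappa>1$.}
Here $\kappa\ge L^A$, by \eqref{hyp} in the heterogeneous case and by assumption in the homogeneous case. We show that the population behaves as a single oscillator and construct an analogue of the function $Z$ in \eqref{eigen}.

Put $\delta_*=\delta+1/(N\kappa)$. Then $N\delta_*\le2L^{-A}$ and $\omega\le\min(\delta_*,1/\kappa)$. In the heterogeneous case also $1/\kappa\le\delta_*$. We work on $\{W\le2L^8\}$, and write $O^*(y)$ for a quantity bounded there by $CL^{A_0}y$. The suppressed factors are bounded by polynomials of fixed degree in $|x|$ and $\bar z$, so $A_0$ is an absolute constant. We take $A=2A_0+6$.

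For $f\in\mathbb R^m$, let $Jf$ be the solution $g$ of $-Qg=\tilde f$ with $\bar g=0$. By \eqref{gap},
\begin{equation}\label{J}
|Jf|\le C|\tilde f|,\qquad \ip f{Jf}\ge\eta|\tilde f|^2,\qquad JQf=-\tilde f.
\end{equation}
Differences between the communities are measured by the mean-zero vector
\[
\xi=\widetilde{(x/a)}+\omega\tilde z-\kappa^{-1}Jz.
\]

\begin{lem}\label{together}
There is a function $U\ge|\xi|^2/2$, whose initial value tends to $0$, such that
\[
\LL U\le-\eta|\tilde x|^2/\kappa+O^*(\delta_*).
\]
\end{lem}

\begin{proof}
By \eqref{driftx}, $\LL(x/a+\omega z)=1-z-\omega x/a$. With \eqref{driftz} and \eqref{J}, this gives
\[
\LL\xi=-\kappa^{-1}J(x\hat z)+O^*(\omega).
\]
The jumps of $\xi$ are $O(\omega/(N\kappa))$ and the total jump rate is $O^*(N/\omega^2)$. So
\[
\LL|\xi|^2=-2\kappa^{-1}\ip\xi{J(x\hat z)}+O^*(\delta_*).
\]
In the heterogeneous case both this and $|\tilde x|^2/\kappa$ are $O^*(\delta_*)$, and we take $U=|\xi|^2$.

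In the homogeneous case $\tilde x=a\xi+O(|\tilde z|/\kappa)$, so $\widetilde{x\hat z}=a\bar z\xi+O^*(|\tilde z|)$. By \eqref{J} and \eqref{gap}, for a constant $\eta_1>0$,
\begin{align*}
\LL|\xi|^2&\le-\eta_1\bar z|\xi|^2/\kappa+O^*\left(|\xi||\tilde z|/\kappa+\delta_*\right),\\
\LL|\tilde z|^2&\le-\eta\kappa|\tilde z|^2+O^*\left(|\xi||\tilde z|+|\tilde z|^2+1/N\right).
\end{align*}
Also, $\LL\bar x=a(1-\bar z)+O^*(\omega)$ and $\Gamma(\bar x,|\xi|^2)=O^*(\omega)$. Put
\[
U=\left(1-\frac{\eta_1\bar x}{a\kappa}\right)|\xi|^2+\frac{|\tilde z|^2}\kappa.
\]
The leading terms in $\bar z|\xi|^2$ cancel in $\LL U$, leaving
\[
\LL U\le-\frac{\eta_1|\xi|^2}\kappa-\eta|\tilde z|^2+O^*\left(\frac{|\xi|^2}{\kappa^2}+\frac{|\xi||\tilde z|}\kappa+\frac{|\tilde z|^2}\kappa+\delta_*\right).
\]
Each of the first three quantities in the error term is at most $\kappa^{-1/2}(|\xi|^2/\kappa+|\tilde z|^2)$. Since $L^{A_0}\kappa^{-1/2}\to0$, they are absorbed by the negative terms. It remains to note that $|\tilde x|^2\le C(|\xi|^2+|\tilde z|^2)$.
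\end{proof}

Let $\alpha_j=\pi_jd_j/N$, so that $\bar\alpha\ge\eta/N$, and define
\begin{gather*}
Y=\bar z+\kappa^{-1}\ip x{J\hat z}-\kappa^{-1}\ip\alpha{J(z+\hat z)},\\
\hat W=W-\ip\alpha{x/a+\omega z/2},\qquad Z=Y{\rm e}^{-\hat W}.
\end{gather*}
Then $Y=\bar z(1+O^*(1/\kappa))$, so $\bar z/2\le Y\le2\bar z$. Also, $|\hat W-W|\le W/4+C$.

\begin{lem}\label{decay}
We have $\LL Z\le Z\left[-\bar\alpha/2+C|\tilde x|^2/\kappa\right]$ on $\{W\le L^8\}$.
\end{lem}

\begin{proof}
By \eqref{driftz} and \eqref{J}, and since $c/\kappa=\omega$,
\[
\LL\bar z=\bar x\bar z+\ip{\tilde x}{\hat z},\qquad
\LL(\kappa^{-1}J\hat z)=-(\hat z-\bar z)+\kappa^{-1}J(x\hat z)+O^*(\omega\bar z).
\]
Further, $\ip x{J(x\hat z)}=\bar x\ip x{J\hat z}+O(\bar z|\tilde x|^2)$. In the heterogeneous case $\kappa^{-1}\ip{\LL x}{J\hat z}$ is $O^*(\delta_*\bar z)$. In the homogeneous case it equals $-a\kappa^{-1}\ip{\hat z}{J\hat z}+O^*(\omega\bar z)$, whose first term is nonpositive by \eqref{J}. The $\Gamma$-term in $\LL(\kappa^{-1}\ip x{J\hat z})$ comes from infections only and is $O(\omega\bar z)$. Finally,
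\[
\LL\left(-\kappa^{-1}\ip\alpha{J(z+\hat z)}\right)=\ip\alpha{z+\hat z}-2\bar\alpha\bar z+O^*(\delta_*\bar z).
\]
Adding these contributions gives
\begin{equation}\label{LY}
\LL Y\le\ip\alpha{z+\hat z}+Y\left[\bar x-2\bar\alpha+C|\tilde x|^2/\kappa+O^*(\delta_*)\right].
\end{equation}

An infection ($+$) or a removal ($-$) in community $j$ has
\[
\Delta Y=\pm\omega\alpha_j(1+O^*(1/\kappa)),\qquad \Delta\hat W=\pm\omega\alpha_j(1+O^*(\omega)).
\]
The total rate of these two transitions, multiplied by $\omega^2\alpha_j^2$, is $\pi_j\alpha_j(z_j+\sigma_j\hat z_j)$. Births and deaths occur at rate $O(N/\omega^2)$, and have $\Delta Y=O(\omega^2\bar z/N)$ and $\Delta\hat W=O^*(\omega^2/N)$. Hence
\begin{align}
{\rm e}^{\hat W}\Gamma(Y,{\rm e}^{-\hat W})&=-\ip\alpha{z+\hat z}+O^*(\delta_*Y),\label{cross}\\
{\rm e}^{\hat W}\LL{\rm e}^{-\hat W}&=-\LL\hat W+\tfrac12\ip\alpha{z+\hat z}+O^*(\omega)=-\bar x+\bar\alpha+O^*(\omega).\label{expW}
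\end{align}
The last equality uses \eqref{LW} and $\LL(x/a+\omega z/2)=1-(z+\hat z)/2+O^*(\omega)$. Inserting \eqref{LY}--\eqref{expW} in \eqref{product} gives
\[
\LL Z\le Z\left[-\bar\alpha+C|\tilde x|^2/\kappa+O^*(\delta_*)\right],
\]
and $O^*(\delta_*)=o(1/N)$.
\end{proof}

We can now finish the proof. Let $\varrho$ be the first time $t$ at which
\[
W>L^8,\quad\text{or}\quad U>1,\quad\text{or}\quad\int_0^t|\tilde x|^2\,{\rm d}s\ge\kappa,\quad\text{or}\quad t=2t_1.
\]
Since $O^*(\delta_*t_1)\to0$, Lemma~\ref{together} and Dynkin's formula show that the probability of stopping for the second or third reason tends to $0$. Before $\varrho$ we have $|\xi|\le2$, and hence
\begin{equation}\label{aligned}
x_j=a_j\bar x/\bar a+O(1)\quad\text{for all }j.
\end{equation}
By Lemma~\ref{decay}, the process
\[
Z^\circ(t)=Z(t)\exp\left(\frac{\bar\alpha t}2-\frac C\kappa\int_0^t|\tilde x|^2\,{\rm d}s\right),
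\]
stopped at $\varrho$, is a nonnegative supermartingale with $Z^\circ(0)\le C$.

Let $\varrho_1$ be the first time at which $W>L^2$. If $\hat T\wedge\varrho\wedge\varrho_1>t_1$, then $Z^\circ(t_1)\ge\eta\eps\exp(\eta L^3-2L^2)$. This bound tends to infinity, so the event has vanishing probability. Thus, with probability tending to one, either $\hat T\le t_1$, or else $\varrho_1\le t_1$ and $\varrho_1<\varrho\wedge\hat T$. It remains to show that in the latter event extinction follows within time $L^3$.

We have $\LL\bar z=r\bar z$, where $r=\ip x{\hat z}/\bar z$ is a convex combination of the $x_j$. So Lemma~\ref{virial} applies to $(\bar x,\bar z)$, with $\nu=0$, on the set where $W\le L^8$, $\bar z>0$ and \eqref{aligned} holds. Let $\varrho_2$ be the minimum of $\varrho_1+L^3$, $\varrho$, $\hat T$ and the time of the first visit to $\CC$ after $\varrho_1$. Note that $\varrho_1+L^3\le2t_1$. Conditionally on the past up to $\varrho_1$, the following bounds hold.
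\begin{enumerate}
\item[(a)] On $[\varrho_1,\varrho_2)$ we have $\LL\Phi\ge1/2$. So $\varrho_2-\varrho_1$ has mean at most $CL^2$, and it equals $L^3$ with probability at most $C/L$.
\item[(b)] By \eqref{sqrtW}, the probability that $W(\varrho_2)>L^8$ is at most $C(L+L^3)/L^4$.
\item[(c)] We have $Z(\varrho_1)\le{\rm e}^{-L^2/2}$. At a visit to $\CC$ before $\varrho\wedge\hat T$, \eqref{aligned} gives $W\le C$, so $Z\ge\eta\eps$. By the maximal inequality for $Z^\circ$, such a visit has probability at most $C\eps^{-1}{\rm e}^{-L^2/2}$.
\end{enumerate}
All three bounds tend to $0$. Hence, outside an event of vanishing probability, $\varrho_2=\hat T$, and then $\hat T\le2t_1$. This proves Lemma~\ref{extinct}.\hfill$\Box$

\section{Discussion}\label{disc}

We have shown that population structure changes the order of magnitude of the critical community size of a short, immunising infection. For coupled communities the critical size is given by \eqref{nc}, up to logarithmic factors. The smallest order attainable with a fixed number of communities is $\eps^{-3/2}\log(1/\eps)$. Whenever our results give persistence, every community remains near its own endemic level (Theorem~\ref{persist}). The gain therefore comes from damping of the epidemic cycles. For a fixed number of communities, reinfection after local extinction does not lower the exponent any further.

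Theorem~\ref{main} remains true if infectives are imported at a bounded rate per lifetime, as in \citet{BBT17}, with $T$ the first time at which no infective is present. In part (i), the probability of an importation before $T$ tends to $0$. In part (ii), importation adds only $O(\eps/N)$ to $\LL V$ in Lemma~\ref{barrier}, so the proof is unchanged.

Several questions are left open. The logarithmic gap in Theorem~\ref{main} can presumably be narrowed, and we have not identified the constant factors in Corollary~\ref{optimal}. For a homogeneous population we have not treated $c$ within a logarithmic factor of $\sqrt\eps$, where the communities become synchronised. If the number of communities grows, Theorem~\ref{universal} leaves room for persistence in populations of order $\eps^{-3/2}m^{-1/2}$, up to logarithms. A wave travelling around a ring of communities seems a natural candidate for attaining this order, but we have no proof. It would also be valuable to include latent periods and seasonal forcing, since the latter synchronises communities and so works against the mechanisms studied here.

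\appendix
\section{Proof of Lemma~\ref{branching}}\label{app}

Let $\mu_{kj}$ be the rate at which an individual of type $k$ has children of type $j$, and put $\theta=\tau^{-2}$. For the process started by one individual of type $k$, define
\[
g_k(t)=-\log\PP_k\left(I^+(t)=0\right),\qquad
f_k(t)=-\log\EE_k\exp\left[-\theta\int_0^t\sum_jI_j^+(r)\,{\rm d}r\right].
\]
By the branching property it suffices to prove that $g(\tau)\le3f(\tau)$. The backward equations are $g_k'=\Psi_k(g)$ and $f_k'=\Psi_k(f)+\theta$, where
\[
\Psi_k(f)=\sum_j\mu_{kj}\left(1-{\rm e}^{-f_j}\right)-\left({\rm e}^{f_k}-1\right).
\]
For $\gamma\ge1$ and $y\ge0$ we have $\gamma(1-{\rm e}^{-y})\ge1-{\rm e}^{-\gamma y}$ and ${\rm e}^{\gamma y}-1-\gamma({\rm e}^y-1)\ge\gamma(\gamma-1)y^2/2$. Hence
\[
\gamma\Psi_k(f)-\Psi_k(\gamma f)\ge\tfrac12\gamma(\gamma-1)f_k^2.
\]
Take $\gamma(t)=1+2/(\theta t^2)$. By the inequality between arithmetic and geometric means,
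\begin{align*}
(\gamma f_k)'-\Psi_k(\gamma f)&\ge\gamma'f_k+\gamma\left[\theta+\tfrac12(\gamma-1)f_k^2\right]\\
&\ge f_k\left[\gamma'+\gamma\sqrt{2\theta(\gamma-1)}\right]=\frac{2f_k}t\ge0.
\end{align*}
So $\gamma f$ is a supersolution of the system satisfied by $g$.

As $t\downarrow0$, we have $f_k(t)\sim\theta t$ and ${\rm e}^{-g_k(t)}\sim t$. Thus $\gamma(t)f_k(t)\sim2/t$ and $g_k(t)\sim\log(1/t)$, so $g\le\gamma f$ for all small $t>0$. The field $\Psi$ is smooth, and $\Psi_k(f)$ is nondecreasing in $f_j$ for $j\ne k$. For such systems, Kamke's comparison theorem \citep[see, e.g.,][]{Walter70} states that a supersolution which dominates a solution at one time dominates it at all later times. Hence $g(\tau)\le\gamma(\tau)f(\tau)=3f(\tau)$.\hfill$\Box$

\end{document}
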